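\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\XX}{\mathbf{x}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
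\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Least generating families of root subgroups]{Least generating families of root subgroups for zero-dimensional monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: monomial algebras, automorphism groups, root subgroups, positive characteristic.}

\begin{abstract}
Let $G^0$ be the identity component of the automorphism group of a zero-dimensional monomial algebra over an algebraically closed field of arbitrary characteristic. We give a combinatorial formula for the least number of root subgroups that generate $G^0$ together with a maximal torus, and we construct a family of that size. Previously, an irredundant family was known in characteristic zero when $G^0$ is solvable. We also determine when no generating family exists, which happens only in characteristic two. Both results follow from a computation of the abelianization of the unipotent radical of $G^0$ as a module over the Levi subgroup.
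\end{abstract}
\maketitle

\section*{Introduction}

Let $\KK$ be an algebraically closed field of characteristic $p\geq0$, and let $I$ be a monomial ideal of finite codimension in $\KK[\XX]=\KK[x_1,\dots,x_n]$ containing none of the variables. The automorphisms of $A=\KK[\XX]/I$ form a linear algebraic group $G$, in which the rescalings of the variables form a maximal torus $T$. A root subgroup is a copy of $\GA$ in $G$ normalized by $T$. In this paper we compute, for every $I$ and every $p$, the number
\[
\rho(I)=\min\{\,|\cF| \;:\; \cF\text{ is a family of root subgroups with }\langle T,\cF\rangle=G^0\,\}.
\]

For $p=0$, D\'iaz, Liendo, Manzano-Flores and Regeta proved that generating families exist \cite[Theorem~4.21]{DLMR24}. Their description of $G$ has been used to recover $A$ from $G^0$ \cite{DLA24} and to bound $\dim G$ from below \cite{DL26}. The work closest to ours is that of D\'iaz, Lucchini Arteche and Manzano-Flores \cite{DLAM26}. Again for $p=0$, they find a Levi subgroup $L$ of $G^0$ and give an algorithm producing a generating family. They prove that no member of this family can be omitted if $L=T$. For general $L$ they prove that one cannot omit all the members of a given degree \cite[Theorem~4.20]{DLAM26}. They also show that for $L\neq T$ the output can be redundant, and that it can fail to have least cardinality even when it is irredundant \cite[Example~4.22]{DLAM26}.

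We obtain least cardinality, with no hypothesis on $L$ or on $p$. The variables split into blocks $B$, one for each general linear factor of $L$. Our main result, Theorem~\ref{thm:main}, states that for $p\neq2$
\[
\rho(I)=\sum_{|B|\geq2}|B|+\sum_B(o_B+c_B)+|\cS|.
\]
Here $o_B$ counts certain classes of monomials, $c_B$ counts certain connected components of a graph on the set of blocks, and $\cS$ is a set of indices. All three are read off from the generators of $I$. For $p=2$, a generating family exists if and only if $x_i^5\in I$ for every $i\in\cS$, and then the formula holds after adding one for each block of two explicit exceptional types. Already for $p=0$, the family of \cite{DLAM26} can be larger than $\rho(I)$ by a factor of order $\sqrt n$ (Example~\ref{ex:gap}).

After the preliminaries, the paper is arranged as follows.

\medskip\noindent\textbf{The identity component.} In positive characteristic there is no exponential map, and a derivation of $A$ need not be tangent to $G$. In Section~\ref{sec:structure} we therefore describe $G^0$ directly, as an open subset of a product of monomial ideals of $A$ (Proposition~\ref{prop:G0}). This extends the Levi decomposition of \cite[Proposition~2.7]{DLAM26} to every characteristic.

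\medskip\noindent\textbf{The unipotent radical.} In Section~\ref{sec:ab} we compute the $L$-module $R/[R,R]$, where $R$ is the unipotent radical (Theorem~\ref{thm:ab}). The division into outer degrees, degrees $e_i$ and degrees $2e_i$ is taken from \cite[Section~4]{DLAM26}, as are several bracket identities and the idea of using the divergence. We replace brackets by conjugation where they no longer suffice, and we obtain lower bounds from explicit homomorphisms to vector groups. The proofs do not depend on the results of \cite{DLMR24,DLAM26}.

\medskip\noindent\textbf{Generating families.} In Section~\ref{sec:gen} we characterize all generating families (Proposition~\ref{prop:criterion}), write one down (Construction~\ref{con:family}), and prove that none is smaller. We end with examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphisms and root subgroups}
Put $\M=(x_1,\dots,x_n)$, so that $I\subseteq\M^2$. We write $\overline J$ for the image in $A$ of an ideal $J$, and we use the same symbol for a polynomial and its class. We set $\partial_j=\partial/\partial x_j$ and $\theta_j=x_j\partial_j$. The character lattice of $T$ is $\ZZ^n$, with basis $e_1,\dots,e_n$, and the vector field $\XX^a\partial_j$ has weight $a-e_j$.

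The group $G=\Aut_\KK(A)$ and its subgroups always carry their reduced structure. The map $\varphi\mapsto(\varphi(x_1),\dots,\varphi(x_n))$ identifies $G$ with a locally closed subvariety of the vector space $\overline\M\times\dots\times\overline\M$. A tangent vector $(f_1,\dots,f_n)$ at the identity corresponds to the derivation $\sum f_j\partial_j$, so that $\mathfrak g=\Lie(G)$ is a subalgebra of $\Der(A)$. By Nakayama's lemma, an endomorphism of $A$ is invertible if and only if its linear part is.

A \emph{root subgroup} is a closed subgroup $U\subseteq G$ isomorphic to $\GA$ and normalized by $T$. The torus acts on it through a character, the \emph{weight} of $U$. By the \emph{tangent vector} of $U$ we mean any generator of $\Lie(U)$. For $p=0$, the root subgroups are the exponentials of homogeneous nilpotent derivations considered in \cite{DLAM26}.

We use the following standard facts about a connected linear algebraic group $H$; see \cite[2.2, 2.3, 3.17, 9.2]{Bor91}.
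\begin{itemize}
\item[(F1)] Irreducible subvarieties through the identity generate a closed connected subgroup. In particular, they generate $H$ if their tangent spaces span $\Lie(H)$.
\item[(F2)] The group $[H,H]$ is closed and connected. Its Lie algebra contains $\Ad(g)\xi-\xi$ and $[\xi,\xi']$ for all $g\in H$ and $\xi,\xi'\in\Lie(H)$.
\item[(F3)] The Lie algebra of the centralizer of a subtorus of $H$ is the subspace of $\Lie(H)$ fixed by that subtorus.
\end{itemize}

\subsection{Elementary substitutions}
For a monomial $u$ and $t\in\KK$, let $\eps_{j,u}(t)$ be the endomorphism of $\KK[\XX]$ that sends $x_j$ to $x_j+tu$ and fixes the other variables. If $w$ is a monomial of degree $a$ in $x_j$, then
\[
\eps_{j,u}(t)(w)=\sum_{c=0}^a\binom ac t^c\,w\,(u/x_j)^c.
\]
We say that $w(u/x_j)^c$ \emph{arises from $w$ through $x_j\to u$} if $1\leq c\leq a$ and $\binom ac\neq0$ in $\KK$.

\begin{definition}
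Let $J_j$ be the span of the monomials $u$ such that $\eps_{j,u}(t)(I)\subseteq I$ for all $t\in\KK$. Equivalently, $u\in J_j$ if every monomial arising from a minimal generator of $I$ through $x_j\to u$ lies in $I$.
\end{definition}

The second description shows that $J_j$ is a monomial ideal containing $I+(x_j)$. It is contained in $\M$ because $I$ contains a power of $x_j$. The condition on binomial coefficients is familiar from Pardue's description of Borel-fixed ideals \cite{Par94}. For $p=0$ the case $c=1$ implies the others by iteration, and $J_j$ is the colon ideal $I:(I:x_j)$ of Brumatti and Simis \cite{BS95}.

\section{The identity component in arbitrary characteristic}\label{sec:structure}

\subsection{A description by monomial ideals}

\begin{proposition}\label{prop:G0}
We have $\mathfrak g=\bigoplus_j\overline J_j\partial_j$, and each $\overline J_j$ is stable under $G^0$. Moreover, $G^0$ consists exactly of the tuples in $\overline J_1\times\dots\times\overline J_n$ with invertible linear part.
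\end{proposition}

\begin{proof}
The torus and the curves $t\mapsto\eps_{j,u}(t)$, for monomials $u\in J_j$ other than $x_j$, show that $\mathfrak g\supseteq\bigoplus\overline J_j\partial_j$. Now $\mathfrak g$ is $T$-stable, and a field $u\partial_j$ with $x_j\nmid u$ is the only monomial field of its weight. For the reverse inclusion it is thus enough to show that $u\in J_j$ whenever $0\neq u\partial_j\in\mathfrak g$ and $x_j\nmid u$.

The weight $\alpha$ of $u\partial_j$ is indivisible, so $\ker\alpha$ is a subtorus. Let $Y$ be the identity component of its centralizer. Then $u\partial_j\in\Lie(Y)$ by (F3). An element of $Y$ sends each $x_l$ to a combination of monomials of the form $x_l(u/x_j)^c$ with $c\in\ZZ$. If $\deg u\geq2$, it is therefore the product of an element of $T$ and some $\eps_{j,u}(t)$. As $Y\neq T$, some $t\neq0$ occurs, and conjugating by $T$ we get all of them. If $u=x_i$, then $Y$ lies between $T$ and $T\cdot\GL_2$, where $\GL_2$ acts on $x_i,x_j$. The closed connected subgroups of $\GL_2$ properly containing the diagonal torus are the two triangular groups and $\GL_2$, so again $Y$ contains all the $\eps_{j,u}(t)$. Hence $u\in J_j$.

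By (F1), $G^0$ is generated by $T$ and the curves above. To prove that $\overline J_j$ is stable, let $w'$ arise from $w\in J_j$ through $x_k\to v$, where $v\in J_k$. We must show that $w'\in J_j$. This is clear if $x_k\mid v$, since then $w\mid w'$; if $k=j$, since $v\mid w'$; and if $x_j\mid w'$. In the remaining case $x_j$ divides neither $v$ nor $w$, and $g=\eps_{k,v}(1)$ commutes with $\partial_j$. Hence
\begin{equation}\label{eq:conj}
\Ad(g)(w\partial_j)=g(w)\,\partial_j .
\end{equation}
This lies in $\mathfrak g$, so all the monomials of $g(w)$, among them $w'$, lie in $J_j$.

Thus $G^0$ is contained in the vector space $X=\prod\overline J_j$, and it is dense there because the dimensions agree. Defining an endomorphism of $A$ is a closed condition, so every tuple in $X$ does so. Those with invertible linear part form an irreducible subset of $G$ containing $G^0$, hence equal to it.
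\end{proof}

\subsection{Blocks and the Levi subgroup}
If $x_i\in J_j$, then $J_i\subseteq J_j$, as one sees by applying $\eps_{i,u}(1)$ to $x_i$ for $u\in J_i$, $u\neq x_i$. We partition $\{1,\dots,n\}$ into \emph{blocks} by putting $i$ and $j$ together when $J_i=J_j$. For a block $B$, write $J_B$ for this common ideal and $V_B$ for the span of the $x_i$ with $i\in B$. Let $J_B^+$ be the ideal spanned by the monomials of $J_B$ other than these variables, and put $J_j^+=J_B^+$ for $j\in B$. We order the blocks by
\[
C<D\iff J_C\subsetneq J_D\iff V_C\subseteq J_D^+,
\qquad\text{and we put}\qquad
K_B=I+\sum_{C<B}J_C .
\]
The \emph{block degree} of a weight is its image under the map $e_i\mapsto e_B$, for $i\in B$, to the lattice with one basis vector $e_B$ for each block. Proposition~\ref{prop:G0} shows that $G^0$ contains
\[
L=\prod_B\GL(V_B)\qquad\text{and}\qquad R=\prod_j\bigl(x_j+\overline{J_j^+}\bigr).
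\]
The block degree of a weight is its restriction to the center $Z$ of $L$.

\begin{proposition}\label{prop:levi}
The set $R$ is the unipotent radical of $G^0$, and $G^0=R\rtimes L$. The ideals $\overline{J_B^+}$ are stable under $G^0$, and every closed $T$-stable subgroup of $R$ is connected.
\end{proposition}

\begin{proof}
The linear parts of the elements of $G^0$ are block triangular. Taking diagonal blocks is a retraction $G^0\to L$ with kernel $R$. The group $R$ is an affine space, and it is unipotent because it acts unipotently on $\M/\M^2$. The ideal $\overline{J_B^+}$ is stable because $J_B^+=(J_B\cap\M^2)+\sum_{C<B}J_C$.

Finally, give $x_j$ the degree $N-\dim\overline J_j$, with $N$ large. Then $u\partial_j$ has positive degree for all monomials $u\in J_j^+$. The corresponding one-parameter subgroup of $T$ contracts $R$ to the identity, which proves the last assertion.
\end{proof}

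We have $\mathfrak r=\Lie(R)=\bigoplus\overline{J_j^+}\partial_j$, and by (F1) the $\eps_{j,u}(t)$ with $u\in J_j^+$ generate $R$. Taking linear parts gives $R=R_1\rtimes R_0$. Here $R_1$ consists of the automorphisms with linear part the identity, and $R_0$ is generated by the $\eps_{l,x_k}(t)$ with $x_k\in J_l^+$.

\section{The abelianization of the unipotent radical}\label{sec:ab}

We construct three kinds of $L$-equivariant homomorphisms from $R$ to $L$-modules, and we then show that together they give the abelianization. Recall that the coinvariants of a module under a group are its quotient by the span of the vectors $gv-v$, and that it suffices to let $g$ run over generators of the group.

\subsection{The outer degrees}

\begin{definition}\label{def:o}
A monomial $u\in J_B^+$ is \emph{$B$-primitive} if $u\notin I+\M J_B$ and $u$ does not arise from a monomial of $J_B^+$ through any substitution $x_k\to v$ with $v\in J_k^+$.

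Draw an arrow from a $B$-primitive monomial $u$ to another one $u'$ if $u'$ arises from $u$ through $x_k\to x_l$, with $k$ and $l$ in a common block. An \emph{initial class} of $B$ is a strongly connected component of this directed graph that receives no arrow from outside. We denote by $o_B$ the number of initial classes.
\end{definition}

A $B$-primitive monomial is a minimal generator of $J_B$ and involves no variable of $B$. These monomials form a basis of the $L$-module $Q_B$ of $R$-coinvariants of $J_B^+/(I+\M J_B)$. Define
\[
\omega_B\colon R\to\Hom(V_B,Q_B),\qquad \omega_B(\varphi)(x)=\varphi(x)-x .
\]
This is an $L$-equivariant homomorphism, because $\varphi\psi(x)-x=\varphi(\psi(x)-x)+(\varphi(x)-x)$. We identify the fields $u\partial_j$, with $u$ a $B$-primitive monomial and $j\in B$, with a basis of $\Hom(V_B,Q_B)$. Their weights are distinct.

\begin{lemma}\label{lem:outer}
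A set of these basis vectors $u\partial_j$ generates the $L$-module $\Hom(V_B,Q_B)$ if and only if the monomials $u$ that occur meet every initial class.
\end{lemma}

\begin{proof}
A submodule is spanned by basis vectors and is stable under the permutations of $B$. It is therefore $\Hom(V_B,Q')$ for a submodule $Q'\subseteq Q_B$. Since $L$ is generated by $T$ and its elementary transvections, the submodules of $Q_B$ are the spans of the sets of $B$-primitive monomials that are closed under following arrows.
\end{proof}

For $p=0$ the polynomials of a given block degree form a simple $L$-module, so $o_B$ is just the number of block degrees of $B$-primitive monomials. For $p>0$ the submodules of symmetric powers were determined by Doty \cite{Dot89}, though we shall not need this.

\subsection{The degrees \texorpdfstring{$2e_i$}{2ei}}

\begin{definition}\label{def:S}
Let $\cS$ be the set of indices $i$ such that $x_i^2\notin J_k$ for all $k\neq i$, and $x_i^3\notin K_B$, where $B$ is the block of $i$.
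\end{definition}

This is the analogue of the condition in \cite[Lemma~4.5]{DLAM26}. If $i\in\cS$, then $\{i\}$ is a maximal block. Let $\pi\colon A\to\KK[x_i]/(x_i^4)$ be the map killing the other variables. For $\varphi\in R$ write
\[
P_\varphi=\pi\varphi(x_i)=x_i+ax_i^2+bx_i^3,\qquad\text{and put}\qquad\sigma_i(\varphi)=b-a^2 .
\]
Up to a factor $6$, this is the classical Schwarzian derivative of $P_\varphi$ at the origin.

\begin{lemma}\label{lem:schwarz}
For $i\in\cS$, the map $\sigma_i$ is an $L$-equivariant homomorphism from $R$ to the one-dimensional module $\KK_{2e_i}$ of weight $2e_i$.
\end{lemma}

\begin{proof}
For $k\neq i$ we have $\pi\varphi(x_k)\in\pi(\overline J_k)\subseteq(x_i^3)$. If moreover $x_k\in J_i$, then $J_k\subseteq K_{\{i\}}$, so $\pi(\overline J_k)=0$. Hence $\pi\varphi$ kills every monomial of $J_i$ that is not a power of $x_i$. Applying $\pi\varphi$ to $\psi(x_i)\in\overline J_i$ gives $P_{\varphi\psi}=P_\psi(P_\varphi)$. The coefficients thus compose by the rule $(a,b)(a',b')=(a+a',\,b+b'+2aa')$, under which $b-a^2$ is additive. An element of $L$ with $x_i\mapsto\tau x_i$ preserves $\ker\pi$, and conjugation by it replaces $(a,b)$ by $(\tau a,\tau^2b)$.
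\end{proof}

\subsection{The degrees \texorpdfstring{$e_i$}{ei}}
Let $\mathfrak q\subseteq\mathfrak r$ be the space of fields with homogeneous quadratic coefficients. Taking quadratic parts is a homomorphism $R_1\to\mathfrak q$, equivariant under $R_0\rtimes L$. Let $M_B$ be the component of block degree $e_B$ of the $R_0$-coinvariants of $\mathfrak q$. The induced map $R_1\to M_B$ is $R_0$-invariant, so it extends to an $L$-equivariant homomorphism
\[
\mu_B\colon R=R_1\rtimes R_0\to M_B
\]
that is trivial on $R_0$. In the rest of this subsection we fix $B$ and $i\in B$, and we compute $M_B$.

The polynomial vector fields of block degree $e_B$ form the $L$-module
\[
F=\bigoplus_CF_C,\qquad F_C=\bigoplus_{k\in C}V_BV_C\,\partial_k ,
\]
where $C$ runs over all the blocks. The module $M_B$ is the quotient of $F$ by the fields with coefficients in $I$ and by the following \emph{relations}. Take blocks $C<D$, indices $k\in C$ and $l\in D$, and a monomial field $f\partial_j$ with $f\in J_j$, of block degree $e_B+c\,e_D-c\,e_C$ for some $c\geq1$. The associated relation is the coefficient of $s^c$ in
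\begin{equation}\label{eq:rel}
\Ad(g_s)(f\partial_j)=g_s(f)\,(\partial_j-s\,\delta_{jk}\partial_l),\qquad g_s=\eps_{l,x_k}(s).
\end{equation}
If $C\neq B$, the block degree forces $c=1$ and $j\in C$. The relations attached to $C<D$ are then
\begin{equation}\label{eq:rel2}
x_k(\partial_lf)\,\partial_j-\delta_{jk}\,f\,\partial_l,\qquad j,k\in C,\quad l\in D,\quad f\in V_BV_D\cap J_C .
\end{equation}

The divergence $\divi(\sum f_j\partial_j)=\sum\partial_jf_j$ is an $L$-equivariant map $F\to V_B$. It sends $x_i\theta_k$ to $x_i$ for $k\neq i$, and $x_i\theta_i$ to $2x_i$. So it maps each $F_C$ onto $V_B$, unless $p=2$ and $C=B=\{i\}$. For $p=2$ we also need the submodule $F_B^{\mathrm{sq}}\subseteq F_B$ spanned by the $x_a^2\partial_b$ with $a,b\in B$. The divergence vanishes on it.

\begin{lemma}\label{lem:cyclic}
If $k\in C$ and $k\neq i$, then $x_i\theta_k$ generates the $L$-module $F_C$. If $p\neq2$ or $|B|=1$, then $x_i\theta_i$ generates $F_B$.
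\end{lemma}

\begin{proof}
Permuting variables, we obtain from $x_i\theta_k$ all the $x_a\theta_b$ with $a\in B$, $b\in C$ and $a\neq b$. We then obtain $[x_c\partial_b,x_a\theta_b]=x_ax_c\partial_b$ for $c\in C\smallsetminus\{b\}$. The only monomial fields still missing occur for $C=B$, and they are the
\[
x_a^2\partial_a=2x_a\theta_b-[x_b\partial_a,x_a^2\partial_b].
\]
The second assertion is trivial if $|B|=1$. Otherwise take $k\in B\smallsetminus\{i\}$. Then $[x_i\theta_i,x_i\partial_k]=x_i^2\partial_k$, and the displayed identity yields $2x_i\theta_k$.
\end{proof}

\begin{definition}\label{def:c}
Let $B$ be a maximal block. The graph $\Gamma_B$ has the blocks as vertices, with an edge between $C$ and $D$ whenever $C<D$ and $V_BV_D\subseteq J_C$. A vertex $C$ is \emph{null} if $V_BV_C\subseteq I$. There is one modification: if $p=2$ and $B=\{i\}$, we erase the edges at $B$, and we call $B$ null exactly when $x_i^2\in K_B$.

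A connected component of $\Gamma_B$ is \emph{free} if it has no null vertex. We denote by $c_B$ the number of free components. If $B$ is not maximal, we put $c_B=0$.
\end{definition}

\begin{proposition}\label{prop:max}
If $B$ is maximal, then $M_B=\bigoplus_\Gamma M_\Gamma$, where $\Gamma$ runs over the free components of $\Gamma_B$ and $M_\Gamma$ is the image of $F_C$ for any one vertex $C\in\Gamma$. The $F_C$ with $C$ in another component map to zero. Moreover:
\begin{enumerate}[(i)]
\item if $\Gamma$ has at least two vertices, the divergence induces an isomorphism $M_\Gamma\cong V_B$;
\item if $\Gamma=\{C\}$, then $M_\Gamma=F_C$, except that $M_\Gamma=F_B/F_B^{\mathrm{sq}}$ when $p=2$, $C=B$ and $x_i^2\in K_B$.
\end{enumerate}
In particular, $V_B^{\oplus c_B}$ is a quotient of $M_B$.
\end{proposition}

\begin{proof}
As $B$ is maximal, all the relations have the form \eqref{eq:rel2}. Let $C<D$ be an edge. We claim that its relations span the kernel of $\divi\colon F_C\oplus F_D\to V_B$. They lie in this kernel, because $\partial_lf\in V_B$ involves no variable of $C$. The forms $\partial_lf$ span $V_B$, since we erased the edges for which this fails. Taking $j\neq k$, and taking differences of two relations with $j=k$, we therefore obtain $V_B\otimes\mathfrak{sl}(V_C)$, which is the kernel of the divergence on $F_C$. Since the span of the relations also projects onto $F_D$, the claim follows.

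Hence, for a component $\Gamma$ with at least two vertices, the divergence identifies the quotient of $\bigoplus_{C\in\Gamma}F_C$ by the relations of its edges with $V_B$. Each $F_C$ maps onto this quotient. Thus a component with a null vertex contributes zero.

It remains to consider the cases in which $V_BV_D\cap J_C$ or $V_BV_D\cap I$ is nonzero although it defines no edge or null vertex. The $L$-module $V_BV_D$ is simple unless $p=2$ and $D=B$, in which case every nonzero submodule is either $V_B^2$ or the span of the squares. So these cases, and the erased edges, occur only for $p=2$ and $x_i^2\in K_B$, and each contributes exactly $F_B^{\mathrm{sq}}$. Conversely, $F_B^{\mathrm{sq}}$ maps to zero whenever $p=2$ and $x_i^2\in K_B$. If $|B|=1$, then $F_B^{\mathrm{sq}}=F_B$, which accounts for the modified definition of a null vertex. If $|B|\geq2$, then dividing by $F_B^{\mathrm{sq}}$ has an effect only when $B$ is an isolated vertex, since $F_B^{\mathrm{sq}}$ is divergence free.

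Finally, each $M_\Gamma$ maps onto $V_B$ by the divergence, unless $p=2$, $B=\{i\}$ and $\Gamma=\{B\}$. In that case $M_\Gamma=\KK x_i\theta_i$ is itself isomorphic to $V_B$.
\end{proof}

\begin{definition}\label{def:exc}
A block $B$ is \emph{exceptional} if $p=2$ and one of the following holds.
\begin{itemize}
\item[(E1)] $B=\{i\}$ and there is exactly one index $l$ with $x_i\in J_l^+$. Moreover $x_i^2\notin K_B$, $x_l^2\notin J_i$, and $x_ix_l\notin J_C$ for every block $C<\{l\}$ other than $B$.
\item[(E2)] $B=\{i,j\}$ is maximal, with $i\neq j$, and $\{B\}$ is the unique free component of $\Gamma_B$. Moreover $x_i^2\notin K_B$ and $x_i^2x_j\notin I$.
\end{itemize}
We denote by $\eta$ the number of exceptional blocks. Thus $\eta=0$ if $p\neq2$.
\end{definition}

\begin{proposition}\label{prop:nonmax}
Suppose that $B$ is not maximal. If $B$ is exceptional, then $M_B$ is a line spanned by the class of $x_i\theta_i$. Otherwise $M_B=0$.
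\end{proposition}

\begin{proof}
Choose $l$ with $x_i\in J_l^+$. As $j$ varies, the relations $[x_i\partial_l,x_l\theta_j]$ are
\begin{equation}\label{eq:typeA}
x_i\theta_j\quad(j\neq i,l),\qquad x_i\theta_i-x_i\theta_l,\qquad 2x_i\theta_l .
\end{equation}
By Lemma~\ref{lem:cyclic}, $M_B$ is generated by the common class $z$ of $x_i\theta_i$ and $x_i\theta_l$. This class is zero if $p\neq2$, or if there is a second choice of $l$. It is also zero if $|B|\geq2$, since then $F_B$ is generated by some $x_i\theta_j$ with $j\neq i,l$.

Assume then that $p=2$, that $B=\{i\}$ and that $l$ is unique. Then $\{l\}$ is a maximal block. The projection $F\to M_B$ is $\xi\mapsto\lambda(\xi)z$, where $\lambda(\xi)$ is the sum of the coefficients of $x_i\theta_i$ and $x_i\theta_l$ in $\xi$. So $z\neq0$ if and only if $\lambda$ kills the fields with coefficients in $I$ and all the relations. We examine these in turn.

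The former are killed if and only if $x_i^2\notin I$, because $x_ix_l\in I$ implies $x_i^2\in I$. In a relation \eqref{eq:rel2}, the block $C$ is neither $B$ nor $\{l\}$, so $\lambda$ only sees the second term. These relations are therefore killed if and only if $x_i^2\notin J_C$ for $C<B$, and $x_ix_l\notin J_C$ for $C<\{l\}$ with $C\neq B$. There remain the relations \eqref{eq:rel} with $C=B$ and $D=\{l\}$, for which $c\leq2$. Those with $c=1$ are the fields \eqref{eq:typeA} and the $x_ix_a\partial_b$ with $a\neq b$ in a common block, and $\lambda$ kills them. For $c=2$ the field must be $x_l^2\partial_i$. It is available exactly when $x_l^2\in J_i$, and it gives the relation $x_i\theta_i$. We conclude that $z\neq0$ if and only if (E1) holds.
\end{proof}

\subsection{The commutator subgroup}

\begin{theorem}\label{thm:ab}
The $L$-equivariant homomorphism
\[
\Theta=(\omega_B,\mu_B,\sigma_i)\colon R\longrightarrow W=\bigoplus_B\Hom(V_B,Q_B)\oplus\bigoplus_BM_B\oplus\bigoplus_{i\in\cS}\KK_{2e_i}
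\]
induces an isomorphism $R/[R,R]\cong W$.
\end{theorem}

\begin{proof}
Each component of $\Theta$ has surjective differential, and no two summands of $W$ share a block degree. Hence $d\Theta$ is surjective, so $\Theta$ is surjective and separable. Its kernel contains $[R,R]$ and is connected by Proposition~\ref{prop:levi}. It therefore suffices to show that $\dim\mathfrak r/\mathfrak d\leq\dim W$, where $\mathfrak d=\Lie([R,R])$. Note that $\mathfrak d$ is a $T$-stable ideal of $\mathfrak g$. Using (F2), we go through the basis of $\mathfrak r$ formed by the monomial fields $u\partial_j$ with $j\in B$ and $u\in J_B^+\smallsetminus I$.

\medskip\noindent\emph{Case 1: $u$ involves no variable of $B$.} We show that $u\partial_j\in\mathfrak d$ unless $u$ is $B$-primitive. If $u=x_lw$ with $w\in J_B$, then $w\in J_B^+$ and $u\partial_j=[w\partial_j,x_l\theta_j]$. Suppose instead that $u\notin\M J_B$ and that $u$ arises from $w\in J_B^+$ through $x_k\to v$, with $v\in J_k^+$. Then $k\notin B$. Indeed, otherwise $v\in J_B$ and $v\mid u$, which forces $u=v$ and $w=x_k\notin J_B^+$. Hence $x_j$ divides neither $v$ nor $w$. By \eqref{eq:conj} we get $(g(w)-w)\partial_j\in\mathfrak d$, and a nonzero multiple of $u\partial_j$ is a weight component of this field. So the fields of this case contribute at most $\sum_B\dim\Hom(V_B,Q_B)$ to $\dim\mathfrak r/\mathfrak d$.

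\medskip\noindent\emph{Case 2: $u$ involves a variable of $B$ and $\deg u=2$.} As $B$ varies, these fields span the components of $\mathfrak q$ whose block degree is a basis vector. By (F2) they contribute at most $\sum_B\dim M_B$.

\medskip\noindent\emph{Case 3: $u$ involves a variable of $B$ and $\deg u\geq3$.} We show that $u\partial_j\in\mathfrak d$ unless $u=x_j^3$ and $j\in\cS$, which will finish the proof.

First let $m=x_iw$ be a monomial with $i\neq j$ and $w\neq1$, and let $b$ be its degree in $x_j$. Then
\[
[x_i\theta_j,w\theta_j]=b\,m\theta_j,\qquad [x_i\theta_j,w\theta_i]=b\,m\theta_i-m\theta_j .
\]
Whether or not $b$ vanishes in $\KK$, we get $m\theta_j\in\mathfrak d$. If $x_j\nmid m$ and $k\in B\smallsetminus\{j\}$, it follows that $mx_k\partial_j=[x_k\partial_j,m\theta_j]\in\mathfrak d$. This covers every $u$ that is not a power of $x_j$.

Next, let $g\in R$ send $x_j$ to $x_j/(1-x_j)$ and fix the other variables. Then
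\[
\Ad(g)(x_j^3\partial_j)=\frac{x_j^3}{1-x_j}\,\partial_j .
\]
Subtracting $x_j^3\partial_j$ and taking weight components, we find $x_j^a\partial_j\in\mathfrak d$ for all $a\geq4$.

Finally, suppose that $x_j^3\notin I$ and $j\notin\cS$. Then there is $k\neq j$ such that either $x_j^2\in J_k$, or $x_k\in J_j^+$ and $x_j^3\in J_k$. Accordingly, $\mathfrak d$ contains
\[
[x_j^2\partial_k,x_k\theta_j]=x_j^3\partial_j-2x_j^2\theta_k
\qquad\text{or}\qquad
[x_j^3\partial_k,x_k\partial_j]=x_j^3\partial_j-3x_j^2\theta_k .
\]
We have already seen that $x_j^2\theta_k\in\mathfrak d$, so $x_j^3\partial_j\in\mathfrak d$.
\end{proof}

\section{Generating families of least cardinality}\label{sec:gen}

\subsection{Reduction to the abelianization}
Every root subgroup $U$ lies in $L$ or in $R$. Indeed, if its weight is trivial on $Z$, then $U$ commutes with $Z$, so it preserves each $V_B$ and lies in $L$. It is then the group of transvections $\eps_{j,x_i}(\KK)$ for some $i\neq j$ in a common block. If the weight is nontrivial on $Z$, then all the nontrivial elements of $U$ are conjugate under $Z$. They have the same image in $L$, so $U\subseteq R$.

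\begin{proposition}\label{prop:criterion}
A family $\cF$ of root subgroups generates $G^0$ together with $T$ if and only if the following hold:
\begin{enumerate}[(i)]
\item on each block, the directed graph with an arrow $j\to i$ for each member $\eps_{j,x_i}(\KK)$ of $\cF$ is strongly connected;
\item the $L$-translates of the groups $\Theta(U)$, for the members $U\subseteq R$ of $\cF$, generate $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $H=\langle T,\cF\rangle$ in $L$ is generated by $T$ and the members lying in $L$. If (i) fails, this image preserves a proper nonzero coordinate subspace of some $V_B$. If (i) holds, commutators along paths give all the elementary transvections of $L$, so $L\subseteq H$. In that case $H=H'\rtimes L$, where $H'$ is generated by the $L$-conjugates of the members lying in $R$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. By Theorem~\ref{thm:ab}, $H'=R$ is therefore equivalent to (ii).
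\end{proof}

Apart from one case, (ii) is a condition on tangent vectors.

\begin{lemma}\label{lem:line}
Let $U\subseteq R$ be a root subgroup with weight $\chi$ and tangent vector $\xi$. Then $\Theta(U)=\KK\,d\Theta(\xi)$, unless $p=2$, $\chi=e_i$ with $i\in\cS$, and $\sigma_i(U)\neq0$. In the latter case $\Theta(U)\subseteq M_{\{i\}}\oplus\KK_{2e_i}$.
\end{lemma}

\begin{proof}
The restriction of $\Theta$ to $U\cong\GA$ is an additive polynomial $t\mapsto\sum_at^aw_a$. So only $a=1$ and, if $p>0$, powers of $p$ occur. By equivariance, $w_a$ has weight $a\chi$. The weights of $W$ other than the $2e_i$ with $i\in\cS$ are indivisible, because their block degrees have a coordinate $\pm1$. Hence $w_a\neq0$ with $a>1$ requires $a=p=2$, $\chi=e_i$ and $w_2\in\KK_{2e_i}$.
\end{proof}

\subsection{The family and the formula}
Besides the groups $\eps_{j,u}(\KK)$ with $x_j\nmid u$, we use the following one-parameter groups, which fix the variables that are not displayed:
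\[
U_{i,k}\colon\ x_l\mapsto\frac{x_l}{1-tx_i}\quad\text{for }l\in\{i,k\},
\qquad\quad
U_i'\colon\ x_i\mapsto
\begin{cases}
x_i(1-2tx_i^2)^{-1/2}&\text{if }p\neq2,\\
x_i+tx_i^3&\text{if }p=2\text{ and }x_i^5\in I.
\end{cases}
\]
Direct substitution shows that they are additive in $t$. In one variable these series are classical; see for instance \cite{Klo00} for positive characteristic. If $x_ix_k\notin I$, then $U_{i,k}$ is a root subgroup of weight $e_i$. Its tangent vector is $x_i\theta_i+x_i\theta_k$ for $k\neq i$, and $x_i\theta_i$ for $k=i$. If $i\in\cS$, then $\sigma_i$ vanishes on $U_{i,k}$, while $U_i'$, when defined, is a root subgroup of weight $2e_i$ on which $\sigma_i=t$.

\begin{construction}\label{con:family}
Assume that $p\neq2$, or that $x_i^5\in I$ for all $i\in\cS$. Select root subgroups as follows.
\begin{enumerate}
\item[Step 1.] For each block $\{i_1,\dots,i_m\}$ with $m\geq2$, take the $m$ groups of transvections corresponding to the cycle $i_1\to i_2\to\dots\to i_m\to i_1$.
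\item[Step 2.] For each block $B$, fix an index $i\in B$. For each initial class of $B$, choose a monomial $u$ in it and take $\eps_{i,u}(\KK)$.
\item[Step 3.] For each maximal block $B$ and each free component $\Gamma$ of $\Gamma_B$, choose an index $k$ in a block of $\Gamma$ and take $U_{i,k}$. If $B\in\Gamma$, choose $k\in B$, with $k=i$ if $p\neq2$ or $|B|=1$, and with $k\neq i$ otherwise.
\item[Step 4.] For each $i\in\cS$, take $U_i'$.
\item[Step 5.] This step applies only for $p=2$. For each exceptional block, add $U_{i,i}$. If a block $\{i,j\}$ satisfies the conditions of (E2) except that $x_i^2x_j\in I$, replace $U_{i,j}$ by $\eps_{j,x_ix_j}(\KK)$. The latter is a root subgroup because $x_i^2x_j\in I$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:main}
Let $\KK$ be an algebraically closed field of characteristic $p\geq0$, let $I\subseteq\M^2$ be a monomial ideal of finite codimension, and let $G=\Aut_\KK(\KK[\XX]/I)$. Let $o_B$, $\cS$, $c_B$ and $\eta$ be as in Definitions~\ref{def:o}, \ref{def:S}, \ref{def:c} and~\ref{def:exc}.
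\begin{enumerate}[(i)]
\item If $p=2$ and $x_i^5\notin I$ for some $i\in\cS$, then $T$ and all the root subgroups together generate a proper subgroup of $G^0$.
\item In every other case, $T$ and the family of Construction~\ref{con:family} generate $G^0$, and no family of root subgroups with fewer members has this property. Thus
\[
\rho(I)=\sum_{|B|\geq2}|B|+\sum_B(o_B+c_B)+|\cS|+\eta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), by Proposition~\ref{prop:criterion} it is enough to show that $\sigma_i$ vanishes on every root subgroup $U\subseteq R$. By Lemma~\ref{lem:line} we may assume that $U$ has weight $e_i$ or $2e_i$. Then $U$ commutes with the rescalings of the other variables, so each $\varphi\in U$ sends $x=x_i$ to a polynomial $f=x+ax^2+bx^3+\cdots$ in $x$ alone. Since $\varphi^2=1$ and $x^5\notin I$, we have $f(f(x))\equiv x$ modulo $x^6$. In characteristic two the coefficient of $x^4$ in $f(f(x))$ is $a(b+a^2)$, and if $a=0$ the coefficient of $x^5$ is $b^2$. In either case $b=a^2$, that is, $\sigma_i(\varphi)=0$.

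\medskip\noindent\emph{The family generates.} We now turn to (ii). The family has the stated number of members, and Step~1 ensures condition (i) of Proposition~\ref{prop:criterion}. None of its members falls under the exception in Lemma~\ref{lem:line}. So we must check that the images of their tangent vectors generate the $L$-module $W$. Step~2 gives each $\Hom(V_B,Q_B)$ by Lemma~\ref{lem:outer}, and Step~4 gives each $\KK_{2e_i}$. If $B$ is not maximal, then $M_B$ is covered by Proposition~\ref{prop:nonmax} and Step~5.

Let $B$ be maximal. If the replacement of Step~5 was made, then $x_i\theta_j$ generates $M_B=F_B$ by Lemma~\ref{lem:cyclic}. Otherwise, let $M'\subseteq M_B$ be the submodule generated by the tangent vectors of the selected $U_{i,k}$. It suffices to show that $M'$ contains the class of $x_i\theta_i$. Indeed, it then contains the class of $x_i\theta_k$ for each chosen $k$, and this class generates the corresponding $M_\Gamma$ by Lemma~\ref{lem:cyclic} and Proposition~\ref{prop:max}.

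We may assume that the class of $x_i\theta_i$ is nonzero and that $U_{i,i}$ was not selected. Then $B$ lies in a free component, so Step~3 forces $p=2$ and $|B|\geq2$. As $x_i\theta_i\in F_B^{\mathrm{sq}}$, Proposition~\ref{prop:max} shows that this component is $\{B\}$ and that $x_i^2\notin K_B$. Neither clause of Step~5 applied to $B$, so $|B|\geq3$ or $c_B\geq2$. In both cases there are a chosen $k$ and an index $j\in B\smallsetminus\{i,k\}$. Then $M'$ contains the classes of
\[
[x_i\theta_i+x_i\theta_k,\,x_i\partial_j]=x_i^2\partial_j
\qquad\text{and}\qquad
[x_j\partial_i,\,x_i^2\partial_j]=x_i\theta_i ,
\]
as required.

\medskip\noindent\emph{No family is smaller.} Let $\cF$ be any generating family. A strongly connected directed graph on $m\geq2$ vertices has at least $m$ arrows, so at least $\sum_{|B|\geq2}|B|$ members of $\cF$ lie in $L$.

Put $W_B=M_B\oplus\KK_{2e_i}$ if $B=\{i\}$ with $i\in\cS$, and $W_B=M_B$ otherwise. Then $W$ is the direct sum of the modules $\Hom(V_B,Q_B)$ and $W_B$. By Lemma~\ref{lem:line}, each member of $\cF$ lying in $R$ maps into a single one of these summands, so we may count for each summand separately. By Lemmas~\ref{lem:outer} and~\ref{lem:line}, $\Hom(V_B,Q_B)$ requires at least $o_B$ members.

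Suppose that $W_B=M_B$. Then the images of the members are spanned by weight vectors. A weight vector of the quotient $V_B\otimes\KK^{c_B}$ has the form $x_a\otimes z$, and it generates $V_B\otimes z$. Hence at least $c_B$ members are required.

Suppose that $B=\{i\}$ with $i\in\cS$. Then $W_B$ has the quotient $V_B^{\oplus c_B}\oplus\KK_{2e_i}$, of dimension $c_B+1$, on which $L$ acts through its factor $\GL(V_B)\subseteq T$. The image of a root subgroup in this quotient is thus an $L$-stable subgroup of dimension at most one. As the quotient is commutative, at least $c_B+1$ members are required.

It remains to see that an exceptional block, for which $W_B=M_B$, requires $c_B+1$ members. In case (E1) we have $c_B=0$ and $M_B\neq0$. In case (E2) we have $c_B=1$ and $M_B=F_B$. Suppose that the tangent vector $\xi$ of a single root subgroup generates this module. Since $F_B$ maps onto $V_B$, the weight of $\xi$ is $e_i$ or $e_j$, and by symmetry we may write $\xi=\sum_lq_lx_i\theta_l$. The component of $\xi$ in $F_B$ has divergence $q_jx_i$, so $q_j\neq0$. It does not lie in the proper submodule $V_B\cdot(\theta_i+\theta_j)$, so $q_i\neq q_j$. Therefore
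\[
\xi^2(x_j)=q_j(q_i+q_j)\,x_i^2x_j\neq0 .
\]
However, if $t\mapsto\sum_at^aD_a$ is an action of $\GA$, then $D_1^2=2D_2=0$. This contradiction completes the proof.
\end{proof}

\begin{remark}
If $L=T$, the groups $\Theta(U)$ are $L$-stable, connected and of dimension at most one. So every irredundant generating family has exactly $\dim W=\rho(I)$ members. In particular, the family of \cite[Theorem~4.20]{DLAM26} has least cardinality when $p=0$ and $L=T$.
\end{remark}

\subsection{Examples}

\begin{example}
Let $I=\M^d$ with $n\geq2$ and $d\geq3$. There is a single block $B$, with $J_B=\M$, $o_B=0$ and $c_B=1$, and $\cS$ is empty. The block is exceptional exactly when $p=n=2$ and $d\geq4$, and then $\rho(I)=4$. In all other cases $\rho(I)=n+1$. For $p=0$ the algorithm of \cite{DLAM26} returns $3n-2$ subgroups, namely $2(n-1)$ for $L$ and $n$ in one degree $e_i$ \cite[Remark~5.2]{DLAM26}.
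\end{example}

\begin{example}\label{ex:gap}
Let $p=0$. Split $n=m^2$ variables into $m\geq2$ sets $B$ of size $m$, and let $I=\sum_B(V_B)^3$. Then $J_B=(V_B)+I$, so these sets are the blocks and they are pairwise incomparable. We find $o_B=0$, $c_B=m$ and $\cS=\varnothing$, whence $\rho(I)=2m^2$. For the same reason as in \cite[Remark~5.2]{DLAM26}, the algorithm retains a whole weight space of dimension $n$ for each block. It returns $m^3+2m(m-1)$ subgroups.
\end{example}

\begin{example}
Let $p=0$ and $I=(x_1^2,x_1x_2,x_2^3)$. Then $J_1=(x_1,x_2^2)$ and $J_2=\M$, and the primitive monomials are $x_2^2$ and $x_1$ respectively. The graph $\Gamma_{\{2\}}$ is a single edge whose endpoint $\{1\}$ is null, and $\cS=\varnothing$. So $\rho(I)=2$, in agreement with \cite[Example~4.22(a)]{DLAM26}.

For $I=(x_1^2,x_2^2,x_3^2,x_1x_3)$ the blocks are $\{1,3\}$ and $\{2\}$. Each has $o_B=0$ and $c_B=1$, so $\rho(I)=4$. Hence the four subgroups found by hand in \cite[Example~4.22(d)]{DLAM26} cannot be improved upon.
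\end{example}

\begin{example}
The answer depends on the characteristic. Let $I=(x_1^5,\dots,x_n^5)$ with $n\geq2$. If $p\neq5$, then $J_j=(x_j)+I$, every $c_B$ equals $n$ and every index lies in $\cS$, so $\rho(I)=n^2+n$. If $p=5$, then $J_j=\M$ and $\rho(I)=n+1$.

For $I=(x_1^3)+\M^5\subset\KK[x_1,x_2]$ and $p\in\{0,2\}$, we have $J_1=(x_1,x_2^3)$ and $J_2=\M$. Both blocks have $o_B=1$, while $c_{\{2\}}=2$ and $\cS=\varnothing$. Thus $\rho(I)=4$ for $p=0$. For $p=2$ the block $\{1\}$ satisfies (E1), and $\rho(I)=5$.

Finally, let $I=(x_1^d)\subset\KK[x_1]$ with $d\geq4$. Then $\rho(I)=2$, unless $p=2$ and $d\geq6$, in which case there is no generating family.
\end{example}

\end{document}
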